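\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{\FF}_p}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The Erd\H{o}s--Ulam problem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set of points with pairwise rational distances over a finitely generated field of odd characteristic is never Zariski dense, in any dimension $n \ge 2$. This settles the Erd\H{o}s--Ulam problem over global function fields of odd characteristic. In the plane, an infinite rational distance set has all but finitely many of its points on a line, a circle, or a Frobenius twist of a circle.
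\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic different from $2$ and let $Q$ be a nondegenerate quadratic form on $K^n$. We call $S \subset K^n$ a \textit{rational distance set} if $Q(x-y)$ is a square in $K$ for all $x,y \in S$. Up to similarity, every subset of the Euclidean plane with rational distances is of this kind, with $K = \QQ$ and $Q = x^2 + ky^2$ for some positive integer $k$.

Anning and Erd\H{o}s showed in 1945 that an infinite planar set with integral distances is collinear \cite{AE45}. Ulam then asked about rational distances (see \cite{Ula60}).

\medskip
\noindent\textbf{Problem (Erd\H{o}s--Ulam).} \emph{Can a rational distance set in the plane be dense?}
\medskip

Over $\QQ$ the answer is expected to be no. Tao \cite{Tao14} and Shaffaf \cite{Sha18} deduced this from the Bombieri--Lang conjecture, and Pasten \cite{Pas17} deduced it from the $abc$ conjecture. Unconditionally, Solymosi and de Zeeuw \cite{SdZ10} proved that lines and circles are the only irreducible curves containing an infinite rational distance set.

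Here we give an unconditional answer over $\FF_q(t)$, and more generally over all finitely generated fields of odd characteristic. The proof differentiates elements of $K$, so it says nothing about number fields.

\begin{Lthm}[Theorem~\ref{thm:plane} + Theorem~\ref{thm:space}] \label{A}
Let $K$ be a finitely generated field of characteristic $p > 2$ and let $Q$ be a nondegenerate quadratic form on $K^n$ with $n \ge 2$. Then no rational distance set in $K^n$ is Zariski dense.
\end{Lthm}

In particular, when $K$ is a global field, a rational distance set is nowhere dense in $K_v^n$ for every place $v$.

In the plane we also determine the curve that carries an infinite set. A \textit{circle} is a curve $\alpha Q + \ell = 0$, where $\alpha$ is a constant and $\ell$ is affine-linear; this includes lines. Over an extension of degree at most $2$ there are linear coordinates with $Q = zw$. A \textit{Frobenius circle} is a curve
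\[ \alpha z^r w + \beta z^r + \gamma w + \delta = 0, \qquad r = p^e, \quad e \ge 0, \]
or a curve of this shape with $z$ and $w$ exchanged. Circles are the case $r = 1$.

\begin{Lthm} \label{B}
Let $K$ be a finitely generated field of characteristic $p>2$ and let $S \subset K^2$ be an infinite rational distance set. Then all but finitely many points of $S$ lie on one Frobenius circle. If $Q$ is anisotropic, then all but finitely many lie on one line or circle.
\end{Lthm}

The form $x^2 + y^2$ over $\FF_q(t)$ is anisotropic exactly when $q \equiv 3 \pmod 4$. In that case the picture is the one expected over $\QQ$. The isotropic case is different. Ascher, Braune and Turchet \cite{ABT20} showed that Lang's conjecture bounds the size of a Euclidean rational distance set in general position. No such bound holds here, even if Frobenius circles are taken into account.

\begin{Lthm} \label{C}
Let $K$ be an infinite finitely generated field of characteristic $p>2$ and let $Q = zw$.
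\begin{enumerate}
\item There is an infinite rational distance set with no three points on a line and no four on a circle.
\item There are arbitrarily large finite rational distance sets having at most $12$ points on each Frobenius circle and at most $\binom{d+2}{2}^2$ points on each curve of degree $d$.
\item Over the perfect closure of $K$ there is a Zariski dense rational distance set.
\end{enumerate}
\end{Lthm}

The argument of Tao and Shaffaf fixes $N$ points $(z_i,w_i)$ of the set and lifts all the others to the surface
\begin{equation} \label{eq:surface}
y_i^2 = (z - z_i)(w - w_i), \qquad 1 \le i \le N.
\end{equation}
This is birational to a quotient of a product of two curves by $(\mathbb{Z}/2)^N$. In characteristic $p$ its rational points can be dense, because the partial Frobenius map $(z,w) \mapsto (z,w^p)$ preserves rational distances (Example~\ref{ex:dense}). The closest earlier work we know is Pasten's \cite{Pas17}, which detects Frobenius orbits through square values of polynomials $F(z)G(w)$ with constant coefficients. An infinite set forces us to allow nonconstant $z_i$ and $w_i$.

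We use the technique of descent along the two partial Frobenius maps, which Church \cite{Chu25} applied to rational curves on product-quotient surfaces. We apply it to a whole infinite sequence of points. A descent step is available whenever infinitely many terms solve a Riccati equation, as in the work of Osgood \cite{Osg75} and Lasjaunias--de Mathan \cite{LdM96} on Diophantine approximation. There are two outcomes.
\begin{enumerate}
\item The descent stops. An auxiliary differential polynomial then shows that the differences $z_j - z_i$ have many simple zeros, too many to be shared with $w_j - w_i$.
\item The descent never stops. This really happens, for instance for $z_j = t^{p^j}$. In this case we can compute the multiplicities of the zeros of $z_j - z_i$ exactly.
\end{enumerate}
For $n \ge 3$ the same alternative applies on the conformal compactification of $\A^n$, where it is combined with a form of Liouville's theorem on conformal vector fields.

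\medskip
\noindent\textbf{Conventions.} Unless stated otherwise, $K$ is an infinite finitely generated field of characteristic $p>2$. (Theorems~\ref{A} and~\ref{B} are trivial for finite fields.) For a power $q$ of $p$, we write $K^q$ for the subfield of $q$-th powers when it appears as a field of coefficients, and $X^{(q)}$ for the result of raising each entry of a vector, matrix or form $X$ to the $q$-th power. Sequences and subsequences are infinite. A sequence in an irreducible variety is \textit{generic} if every proper closed subset over $\Kb$ contains only finitely many terms. Since $\Kb$ is countable, every dense set in a variety of positive dimension contains a generic sequence.

\section{Frobenius descent for sequences of points} \label{sec:descent}

This section establishes the alternative described in the introduction. Distances play no role in it.

\subsection{Heights and derivations}

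The algebraic closure $k$ of $\FF_p$ in $K$ is finite and equals $\bigcap_e K^{p^e}$. Fix a normal projective variety over $k$ with function field $K$, together with a projective embedding. By a \textit{place} we mean a prime divisor. We write $v$ for its normalized valuation and $d_v$ for its degree, so that $\sum_v d_v v(f) = 0$ for $f \in K^\times$. Put $v^+ = \max(v,0)$. For a nonzero vector $X$ set
\[ v(X) = \min_a v(X_a), \qquad h(X) = -\sum_v d_v\, v(X), \]
and for $z \in K$ set $h(z) = h((z,1))$. Thus $h(z) = \sum_v d_v v^+(z)$ if $z \ne 0$.

Only finitely many points of $\PP^m(K)$ have bounded height, because there are finitely many effective divisors of bounded degree over a finite field. So heights tend to infinity along any sequence of distinct points. We use two other standard facts. A morphism $\PP^1 \to \PP^m$ of degree $\delta$ multiplies heights by $\delta$ up to a bounded error, and a fixed polynomial $F(Z,W)$ satisfies
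\begin{equation} \label{eq:poly}
h(F(z,w)) \le (\deg_Z F)\, h(z) + (\deg_W F)\, h(w) + O(1).
\end{equation}

In all our estimates finitely many terms of a sequence are fixed and one later term varies. The symbol $O(1)$ means bounded independently of the varying term. The symbol $O_v(1)$ means bounded in this sense for each $v$, and \emph{zero} for $v$ outside a finite set $\Sigma$ that does not depend on the varying term. We enlarge $\Sigma$ whenever convenient.

A derivation $\partial$ of $K$ preserves the valuation ring of almost every place. At each remaining place, some multiple of $\partial$ does. Hence, uniformly in $f$,
\begin{equation} \label{eq:der}
v(\partial f) \ge v(f) - 1 + O_v(1), \qquad\quad v(\partial f) \ge 2\min(v(f),0) + O_v(1).
\end{equation}
In particular $h(\partial f) \le 2h(f) + O(1)$. It also follows that if $v(f) \ge O_v(1)$, and $v(f)$ is even whenever $v \notin \Sigma$, then
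\begin{equation} \label{eq:half}
v(\partial f) \ge \tfrac12 v(f) + O_v(1).
\end{equation}

\subsection{Riccati equations}

Points of $\PP^m(K)$ are in \textit{general position} if any $m+1$ of them are linearly independent. For $m=1$ this means that they are distinct.

\begin{defn}
A \textit{Riccati equation} for a derivation $\partial$ is a condition on $[X] \in \PP^m(K)$ of the form $\partial X - AX \in \Kb X$, where $A$ is a matrix over $\Kb$.
\end{defn}

For $m=1$ and $X = (z,1)$ these are the equations $\partial z = a + bz + cz^2$.

\begin{lemma} \label{lem:riccati}
Let $\partial_1,\dots,\partial_r$ be a basis of the derivations of $K$. Suppose that, for each $s$, all terms of a sequence in general position solve a common Riccati equation for $\partial_s$. Then the sequence lies in $M \cdot \PP^m(K^p)$ for some $M \in \GL_{m+1}(K)$.
\end{lemma}

\begin{proof}
The hypothesis survives a linear change of coordinates. So we may assume that $m+2$ of the terms are the coordinate points and $[1:\dots:1]$. These are eigenvectors of the matrix of each equation, so each matrix is scalar. Therefore the ratios of the coordinates of any term are killed by all derivations, and they lie in $K^p$.
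\end{proof}

\subsection{The descent}

\begin{defn} \label{def:types}
A sequence $(x_j)$ in $\PP^m(K)$ is
\begin{enumerate}
\item \textit{free} if there is a derivation $\partial$ such that each Riccati equation for $\partial$ is solved by only finitely many terms;
\item \textit{tiered} if there are powers $1 \le q_1 < q_2 < \cdots$ of $p$ and matrices $M_i \in \GL_{m+1}(K)$ such that, for all $i$,
\[ M_i^{-1} x_i \in \PP^m(K^{q_i}) \smallsetminus \PP^m(K^{pq_i}), \qquad M_i^{-1} x_j \in \PP^m(K^{pq_i}) \ \text{ for } j > i. \]
\end{enumerate}
\end{defn}

Both properties pass to subsequences.

\begin{prop} \label{prop:descent}
A sequence in general position in $\PP^m(K)$ has a subsequence that is either tiered or of the form $(M y_j^{(q)})$, where $M \in \GL_{m+1}(K)$, $q \ge 1$ is a power of $p$, and $(y_j)$ is free.
\end{prop}

\begin{proof}
Suppose that $(x_j)$ has no subsequence of the second kind. We construct infinite sets of indices $I_0 \supset I_1 \supset \cdots$ and matrices $N_e$ with $N_e^{-1}x_j \in \PP^m(K^{p^e})$ for $j \in I_e$. Start with all indices and $N_0 = 1$.

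Given $I_e$, write $N_e^{-1}x_j = y_j^{(p^e)}$ for $j \in I_e$. No subsequence of $(y_j)$ is free. Using this for $\partial_1,\dots,\partial_r$ in turn, we find a subsequence to which Lemma~\ref{lem:riccati} applies. So for some $M$ the set
\[ I_{e+1} = \{ j \in I_e : y_j \in M \cdot \PP^m(K^p) \} \]
is infinite. Put $N_{e+1} = N_e M^{(p^e)}$. For $j \in I_e$, the point $N_{e+1}^{-1}x_j$ lies in $\PP^m(K^{p^e})$, and it lies in $\PP^m(K^{p^{e+1}})$ exactly when $j \in I_{e+1}$.

Suppose that $I_e$ equals a fixed set $I$ for all large $e$. Take $m+2$ points indexed by $I$ as a coordinate frame. In these coordinates all points indexed by $I$ lie in $\bigcap_e \PP^m(K^{p^e}) = \PP^m(k)$, which is finite. This is a contradiction.

Hence infinitely many of the disjoint sets $I_e \smallsetminus I_{e+1}$ are nonempty. Choose $e_1 < e_2 < \cdots$ and $j_1 < j_2 < \cdots$ with $j_i \in I_{e_i} \smallsetminus I_{e_i+1}$. Then $(x_{j_i})$ is tiered, with $q_i = p^{e_i}$ and $M_i = N_{e_i+1}$.
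\end{proof}

\section{Rational distances in the plane} \label{sec:plane}

We now treat $n=2$, where the descent is run separately in the two isotropic coordinates.

\begin{theorem} \label{thm:plane}
No rational distance set in $K^2$ is Zariski dense.
\end{theorem}

The proof compares zeros of odd order. For a sequence $(z_j)$ of distinct elements of $K$ and for $j>i$, put
\[ a_i(j) = \sum_{v \,:\, v^+(z_j - z_i) \text{ odd}} d_v. \]
Omitting the places of a fixed finite set changes this by $O(1)$. Clearly $a_i(j) \le h(z_j) + O(1)$. We first estimate $a_i(j)$ for each of the two kinds of sequence.

\subsection{Tiered sequences}

\begin{lemma} \label{lem:tiered}
Let $(z_j)$ be a tiered sequence of distinct elements of $K$, and fix $i$. Then $v^+(z_j - z_i)$ is bounded in $j>i$ for each $v$, and it equals $0$ or $q_i$ for $v$ outside a finite set. In particular
\[ h(z_j) = q_i\, a_i(j) + O(1). \]
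\end{lemma}

\begin{proof}
For distinct $x = [X]$ and $y = [Y]$ in $\PP^1(K)$, let $\delta_v(x,y) = v(X \wedge Y) - v(X) - v(Y) \ge 0$. A fixed projective transformation changes $\delta_v$ by $O_v(1)$, and raising both points to the $p$-th power multiplies it by $p$. For fixed $a \in K$ we have $\delta_v(x,a) = v^+(x-a) + O_v(1)$, where $v^+(\infty - a)$ is read as $0$.

Write $M_i^{-1}z_i = a^{q_i}$ with $a \in K \smallsetminus K^p$, and write $M_i^{-1}z_j = b^{pq_i}$. Then
\[ v^+(z_j - z_i) = q_i\, v^+(b^p - a) + O_v(1). \]
Choose a derivation with $\partial a \ne 0$. For $b \ne \infty$ we have $\partial(b^p - a) = -\partial a$, so \eqref{eq:der} gives $v^+(b^p - a) \le 1 + O_v(1)$. This proves the first claim. The second follows by summing over $v$, since $q_i$ is odd.
\end{proof}

\subsection{Free sequences}

\begin{lemma} \label{lem:free}
A free sequence of distinct elements of $K$ has a subsequence $(z_j)$ such that, for each fixed $N$ and all large $j$,
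\[ \sum_{i=1}^N a_i(j) \ge \Big( \frac N3 - 8 \Big) h(z_j) + O(1). \]
\end{lemma}

\begin{proof}
Let $\partial$ be as in Definition~\ref{def:types} and put $y_j = \partial z_j$.

We first show that a relation $y_j = R(z_j)$ with $R \in K(Z)$ holds for only finitely many $j$. By \eqref{eq:der}, the point $[1:z_j:z_j^2:y_j]$ has height at most $2h(z_j) + O(1)$. If the relation held infinitely often, the morphism $[1:Z:Z^2:R(Z)]$ would have degree at most $2$. Then $R$ would be a polynomial of degree at most $2$, contrary to freeness.

Next suppose that some irreducible $P \in K[Z,Y]$ with $\deg_Y P = 2$ vanishes at infinitely many $(z_j,y_j)$. As $p \neq 2$, the derivative $P_Y$ is nonzero, so it vanishes at only finitely many of these points. Pass to a subsequence on which $P = 0$ and $P_Y \ne 0$, and set $m=2$ and $\kappa = 1$. If no such $P$ exists, set $m=3$ and $\kappa = \frac12$. In both cases, factoring shows that a nonzero polynomial of degree less than $m$ in $Y$ vanishes at only finitely many $(z_j,y_j)$.

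By linear algebra there is a nonzero $F \in K[Z,Y]$ with $\deg_Y F < m$ and $\deg_Z F \le N/m$ that vanishes at $(z_i,y_i)$ for all $i \le N$. Write $(z,y) = (z_j,y_j)$ with $j$ large. Then $F(z,y) \ne 0$, and \eqref{eq:poly} gives
\begin{equation} \label{eq:hF}
h(F(z,y)) \le (N/m + 4)\, h(z) + O(1).
\end{equation}

Put $\mu_v = \max_{i \le N} v^+(z - z_i)$. The $z_i$ are distinct, so $\sum_{i \le N} v^+(z-z_i) = \mu_v + O_v(1)$. We claim that
\begin{equation} \label{eq:local}
v^+(F(z,y)) \ge \kappa \mu_v + O_v(1) \qquad \text{if } v \in \Sigma \text{ or } \mu_v \ne 1.
\end{equation}
We may assume that $\mu_v = v(z - z_i) > 0$. By \eqref{eq:der} we have $v(y - y_i) \ge \mu_v - 1 + O_v(1)$. Expanding $F$ at $(z_i,y_i)$ gives
\[ v(F(z,y)) \ge \min\big( v(z-z_i),\, v(y-y_i) \big) + O_v(1). \]
This proves \eqref{eq:local} when $v \in \Sigma$, and also when $m=3$ because $\mu_v - 1 \ge \mu_v/2$ for $\mu_v \ge 2$.

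There remains the case $m=2$, $v \notin \Sigma$ and $\mu_v \ge 2$. The equation $P(z,y) = 0$ gives $v(P(z_i,y)) \ge \mu_v$. For a constant $c_i$ we have
\[ P(z_i,y) = (y - y_i)\big( P_Y(z_i,y_i) + c_i (y - y_i) \big). \]
The second factor is a unit, since $v(y-y_i) \ge 1$ and $v \notin \Sigma$. Hence $v(y - y_i) \ge \mu_v$, and the claim follows.

Places with $v \notin \Sigma$ and $\mu_v = 1$ contribute to some $a_i(j)$. Summing over all places, we obtain
\[ N h(z) + O(1) = \sum_v d_v \mu_v \le \sum_{i \le N} a_i(j) + \kappa^{-1} h(F(z,y)) + O(1). \]
Now use \eqref{eq:hF} and the inequality $\kappa^{-1}(N/m + 4) \le 2N/3 + 8$, valid in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

After a finite extension of $K$ we may assume that $Q = zw$. A dense rational distance set contains a generic sequence $(z_j,w_j)$ in which the $z_j$ are distinct and the $w_j$ are distinct. This sequence has the following property:
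\begin{equation} \label{eq:cross}
\parbox{0.82\textwidth}{for any four distinct indices, the cross-ratio of the $z$'s and the cross-ratio of the $w$'s differ by a square in $K^\times$.}
\end{equation}

Apply Proposition~\ref{prop:descent} to $(z_j)$. If it gives $z_j = M y_j^{(q)}$ with $(y_j)$ free, replace $z_j$ by $y_j$, discarding a term equal to $\infty$ if there is one. The old cross-ratios are the $q$-th powers of the new ones and $q$ is odd, so \eqref{eq:cross} still holds. The new sequence is generic, because a finite self-map of $\PP^1 \times \PP^1$ carries it to the old one. Do the same for $(w_j)$. We may thus assume that each coordinate sequence is free or tiered. From here on we use only this, genericity and \eqref{eq:cross}.

Fix $N \ge 3$. Let $\Sigma$ contain the poles of $z_i$ and $w_i$ for $i \le N+1$, and the zeros of their pairwise differences. For $j > N+1$ and $v \notin \Sigma$, put
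\[ \mu_i = v^+(z_j - z_i), \qquad \nu_i = v^+(w_j - w_i) \qquad (i \le N). \]
Then $v\big((z_j - z_i)/(z_j - z_l)\big) = \mu_i - \mu_l$, and likewise for $w$. Applying \eqref{eq:cross} to the indices $j, N+1, i, l$ shows that the parity of $\mu_i + \nu_i$ does not depend on $i$. At most one $\mu_i$ and at most one $\nu_i$ are nonzero. Since $N \ge 3$, it follows that
\begin{equation} \label{eq:share}
\mu_i \equiv \nu_i \pmod 2 \qquad \text{for all } i \le N.
\end{equation}
In particular the numbers $a_i(j)$ for $(z_j)$ and for $(w_j)$ agree up to $O(1)$. There are three cases.

\smallskip
\noindent\textit{Both sequences are free.} By symmetry and passing to a subsequence, assume that $h(w_j) \le h(z_j)$ and that $(z_j)$ satisfies Lemma~\ref{lem:free}. Take $N = 81$. Choose a nonzero polynomial $G$, of degree at most $9$ in each variable, vanishing at the first $81$ points. By genericity $G(z_j,w_j) \ne 0$ for large $j$. If $v \notin \Sigma$ and $\mu_i$ is odd, then \eqref{eq:share} shows that $(z_j,w_j) \equiv (z_i,w_i)$ at $v$. So $v$ is a zero of $G(z_j,w_j)$, and each such $v$ arises from only one $i$. Therefore
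\[ 19\, h(z_j) + O(1) \le \sum_{i \le 81} a_i(j) \le h(G(z_j,w_j)) + O(1) \le 18\, h(z_j) + O(1). \]
This is impossible as $j \to \infty$.

\smallskip
\noindent\textit{One sequence is free and the other is tiered.} Say $(z_j)$ satisfies Lemma~\ref{lem:free} and $(w_j)$ is tiered with exponents $q_i'$. Lemma~\ref{lem:tiered} gives $a_i(j) = (q_1'/q_i')\, a_1(j) + O(1)$, and $q_i' \ge 3^{i-1} q_1'$. Taking $N = 30$, we find
\[ 2\,h(z_j) + O(1) \le \sum_{i \le 30} a_i(j) \le \tfrac32\, a_1(j) + O(1) \le \tfrac32\, h(z_j) + O(1). \]
This is again impossible.

\smallskip
\noindent\textit{Both sequences are tiered.} Call the exponents $q_i$ and $q_i'$, and take $N=3$. Lemma~\ref{lem:tiered} gives $h(z_j)/q_i = h(w_j)/q_i' + O(1)$ for $i = 1,2$. Letting $j \to \infty$ yields $q_1'q_2 = q_1q_2'$. Consider
\[ u_j = \left( \frac{z_j - z_1}{z_j - z_2} \right)^{q_1'} \left( \frac{w_j - w_2}{w_j - w_1} \right)^{q_1}. \]
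For $v \notin \Sigma$, Lemma~\ref{lem:tiered} and \eqref{eq:share} show that $(\mu_i,\nu_i)$ is $(0,0)$ or $(q_i,q_i')$. Hence $v(u_j) = 0$. For $v \in \Sigma$, the valuation of $(z_j-z_1)/(z_j-z_2)$ is $v^+(z_j-z_1) - v^+(z_j-z_2) + O(1)$, which is bounded by the same lemma. The same holds for $w$.

So $u_j$ has bounded height and takes one value infinitely often. The corresponding points lie on a curve, which contradicts genericity. \qed

\section{Rational distances in higher dimension} \label{sec:space}

For $n \ge 3$ the cone $Q(x - x_i) = 0$ is irreducible, and there is only one Frobenius map to descend along. A point at rational distance from $x_i$ is tangent to this cone wherever it meets it. The plan is to show that tangency is a condition of codimension two, and that such conditions cannot be met so often.

\begin{theorem} \label{thm:space}
For $n \ge 3$, no rational distance set in $K^n$ is Zariski dense.
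\end{theorem}

\subsection{The conformal model}

Let $B$ be the symmetric bilinear form with $B(x,x) = Q(x)$. On $K^n \oplus K \oplus K$ consider the nondegenerate form
\[ \langle (x,a,b), (y,c,d) \rangle = ad + bc - 2B(x,y). \]
The map $x \mapsto X = (x,1,Q(x))$ identifies $\A^n$ with an open subset of the smooth quadric $\cQ \subset \PP^{n+1}$ of isotropic lines, and $\langle X,Y \rangle = Q(x-y)$. Over $\Kb$, the complement of any tangent hyperplane section of $\cQ$ is a chart of this form. Since $n \ge 3$, every hyperplane section of $\cQ$ is geometrically irreducible and spans its hyperplane.

\begin{defn}
Let $\langle\ ,\ \rangle$ be any nondegenerate symmetric bilinear form on $K^{n+2}$, with quadric $\cQ$. A sequence of isotropic vectors $X_j$ is \textit{admissible} if the points $[X_j]$ are in general position and generic in $\cQ$, and $\langle X_i,X_j \rangle$ is a nonzero square for all $i \neq j$.
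\end{defn}

A dense rational distance set yields an admissible sequence. So we must show that admissible sequences do not exist.

\begin{lemma} \label{lem:form}
Let $(X_j)$ be admissible, and suppose that $X_j = \lambda_j M\, \Xi_j^{(q)}$ with $\lambda_j \in K^\times$, $\Xi_j \in K^{n+2}$ and $M$ invertible. Then there are $c \in K^\times$ and a nondegenerate symmetric form $\langle\ ,\ \rangle_0$ over $K$ such that
\[ \langle MX, MY \rangle = c\, \langle X,Y \rangle_0^{(q)}, \]
where $\langle\ ,\ \rangle_0^{(q)}$ is obtained by raising the coefficients to the $q$-th power. The sequence $(\lambda_j\Xi_j)$ is admissible for $c\,\langle\ ,\ \rangle_0$.
\end{lemma}

\begin{proof}
Let $(b_\alpha)$ be a basis of $K$ over its subfield of $q$-th powers, and write $\langle MX,MX \rangle = \sum_\alpha b_\alpha Q_\alpha^{(q)}(X)$ with quadratic forms $Q_\alpha$ over $K$. Substituting $X = \Xi_j^{(q)}$ gives $\sum b_\alpha Q_\alpha(\Xi_j)^q = 0$. Hence every $Q_\alpha^{(q)}$ vanishes at all the $\Xi_j^{(q)}$. These points are dense in the quadric $M^{-1}\cQ$, so each $Q_\alpha^{(q)}$ is a multiple of its equation. One of them is nonzero, which proves the first claim.

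For the second, we have $\langle X_i,X_j\rangle = c\lambda_i\lambda_j \langle \Xi_i,\Xi_j\rangle_0^{\,q}$ with $q$ odd. The map $\Xi \mapsto M\Xi^{(q)}$ is a homeomorphism between the two quadrics and respects linear independence.
\end{proof}

\subsection{Conditions of codimension two}

Let $(X_j)$ be admissible. For $j > i$ put
\[ \mu_{i,v}(j) = v(\langle X_j,X_i \rangle) - v(X_j). \]
Then $\mu_{i,v}(j) \ge O_v(1)$, and the product formula gives $\sum_v d_v\, \mu_{i,v}(j) = h(X_j)$.

Any $n+2$ of the $X_i$ form a basis, so the least of the corresponding $\mu_{i,v}(j)$ is $O_v(1)$. This has two consequences for large $j$. First, all the $\mu_{i,v}(j)$ have the parity of $v(X_j)$, so for each fixed $i$
\begin{equation} \label{eq:even}
\mu_{i,v}(j) \text{ is even for } v \notin \Sigma.
\end{equation}
Second, for a fixed set $I$ of $N$ indices, all but $n+1$ of the $\mu_{i,v}(j)$ with $i \in I$ are $O_v(1)$. Summing over $v$ gives
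\begin{equation} \label{eq:max}
\sum_v d_v \max_{i \in I} \mu_{i,v}(j) \ge \frac{N}{n+1}\, h(X_j) + O(1).
\end{equation}

For a linear subspace $\Lambda \subset \PP^r_K$ cut out by finitely many linear forms $\ell$, put
\[ \lambda_{\Lambda,v}(T) = \min_\ell v(\ell(T)) - v(T). \]

\begin{lemma} \label{lem:codim}
Let $J \subset \PP^r_K$ be a geometrically integral closed subvariety of dimension $s \ge 2$, and let $(T_j)$ be a generic sequence in $J(K)$ with $h(T_j) \le 2h(X_j) + O(1)$. Suppose that for each $i$ we are given a linear subspace $\Lambda_i$ such that, for large $j$,
\begin{equation} \label{eq:close}
\lambda_{\Lambda_i,v}(T_j) \ge \tfrac12 \mu_{i,v}(j) + O_v(1).
\end{equation}
Then $J \cap \Lambda_i$ has codimension at least two in $J$ for only finitely many $i$.
\end{lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $J$, so $\dim R_d \ge d^s/s!$. Let $\mathfrak{a}_\Lambda \subset R$ be the ideal generated by the equations of $\Lambda$. By generic freeness and noetherian induction on the Grassmannians, the rings $R/\mathfrak{a}_\Lambda$ have only finitely many Hilbert functions. So there is a constant $C_1$ such that $\dim (R/\mathfrak{a}_\Lambda)_d \le C_1 d^{s-2}$ for all $d \ge 1$ whenever $J \cap \Lambda$ has codimension at least two.

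Suppose $I$ consists of $N$ indices with this property. Counting dimensions gives a nonzero $F \in R_d \cap \bigcap_{i \in I} \mathfrak{a}_{\Lambda_i}$ with $d \le C_2\sqrt N$, where $C_2$ depends only on $J$. For large $j$ we have $F(T_j) \ne 0$ and
\[ v(F(T_j)) - d\, v(T_j) \ge \max_{i \in I} \lambda_{\Lambda_i,v}(T_j) + O_v(1). \]
Sum over $v$ and use \eqref{eq:close} and \eqref{eq:max}. This gives
\[ 2C_2 \sqrt N\, h(X_j) \ge \frac{N}{2(n+1)}\, h(X_j) + O(1). \]
Letting $j \to \infty$ bounds $N$.
\end{proof}

\subsection{Conformal vector fields}

In this subsection we work over $\Kb$. A point of the tangent bundle $T\cQ$ is a pair $(X,X')$ with $X \ne 0$ and $\langle X,X\rangle = \langle X,X'\rangle = 0$, modulo $(X,X') \sim (\lambda X, \lambda X' + \nu X)$ for $\lambda \neq 0$.

The first lemma is a Bertini theorem for tangent hyperplanes. It is proved by the usual fiber product argument, cf.\ \cite[\S6]{Jou83}.

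\begin{lemma} \label{lem:bertini}
Let $J^\circ$ be an irreducible variety and let $\pi : J^\circ \to \cQ$ be flat. Then $\pi^{-1}(Y^\perp)$ is irreducible for general $Y \in \cQ$.
\end{lemma}

\begin{proof}
Let $s = \dim J^\circ$. For general $Y$ the set $\pi^{-1}(Y^\perp)$ is nonempty of pure dimension $s-1$. Consider
\[ W = \{ (a,b,Y) \in J^\circ \times J^\circ \times \cQ : \pi(a), \pi(b) \in Y^\perp \}. \]
Every component of $W$ dominating $\cQ$ has dimension $2s+n-2$.

Project $W$ to $J^\circ \times J^\circ$. Over the open set where $\pi(a)$ and $\pi(b)$ are not orthogonal, it is a bundle of smooth quadrics of dimension $n-2 \ge 1$, hence irreducible. The part where they are orthogonal and distinct has dimension at most $(2s-1) + (n-2)$. The part where they are equal has dimension at most $(2s-n) + (n-1)$. Both are less than $2s+n-2$, so only one component of $W$ dominates $\cQ$.

Thus the generic member $D$ of the family $\pi^{-1}(Y^\perp)$ has irreducible self-product over the function field of $\cQ$. It follows that $D$ is geometrically irreducible, and so is a general member.
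\end{proof}

The second lemma is the version of Liouville's theorem that we need. The point requiring care is that the vector field could a priori involve $p$-th roots.

\begin{lemma} \label{lem:liouville}
Let $J^\circ \subset T\cQ$ be an irreducible locally closed subvariety, flat over $\cQ$. Suppose that all $(X,X'), (Y,Y') \in J^\circ$ with $\langle X,Y\rangle = 0$ satisfy
\begin{equation} \label{eq:conf}
\langle X',Y \rangle + \langle X,Y' \rangle = 0.
\end{equation}
Then there is a matrix $A$ such that $X' - AX \in \Kb X$ on $J^\circ$.
\end{lemma}

\begin{proof}
Let $U \subset \cQ$ be the open image of $J^\circ$. For $[X] \in U$, the irreducible section $\cQ \cap X^\perp$ meets $U$, so $U \cap X^\perp$ spans $X^\perp$. Hence \eqref{eq:conf} determines $X'$ modulo $X$. So $J^\circ \to U$ is bijective, and the extension of function fields is purely inseparable.

Work in any chart $X = (x,1,Q(x))$, with coordinates orthonormal for $B$. There $X' = (u,0,2B(x,u))$, where the components $u_a$ of $u$ are purely inseparable over $\Kb(x)$. Equation~\eqref{eq:conf} reads $B(x-y,\, u(x) - u(y)) = 0$. In other words,
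\begin{equation} \label{eq:inv}
\text{for each isotropic } \xi, \text{ the function } B(\xi,u) \text{ is invariant under translation along } \xi.
\end{equation}

Let $q$ be the least power of $p$ such that all $u_a^q$ lie in $\Kb(x)$, and suppose $q>1$. By minimality the matrix $L = (\partial u_a^q/\partial x_b)_{b,a}$ is nonzero. Evaluate it at a general point. Differentiating the invariant function $\sum_a \xi_a^q u_a^q$ along $\xi$ gives $B(\xi, L\xi^{(q)}) = 0$ for all isotropic $\xi$. Differentiating this identity along the isotropic cone gives $B(\eta, L\xi^{(q)}) = 0$ for all $\eta \in \xi^\perp$. Thus $L\xi^{(q)}$ is a multiple of $\xi$. It is nonzero for general isotropic $\xi$, because isotropic vectors span. So $[\xi] \mapsto [L\xi^{(q)}]$ is the identity map of a quadric of dimension $n-2 \ge 1$. But its differential is zero, a contradiction. Hence $u$ is a rational vector field.

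Suppose that $u$ has a pole along an irreducible hypersurface $E$ of the chart. Then so does $B(\xi,u)$ for general isotropic $\xi$, and by \eqref{eq:inv} $E$ is invariant under translation along $\xi$. Such vectors $\xi$ span, so this is impossible.

The charts cover $\cQ$, so $J^\circ$ lies in the graph of a regular vector field. By the Euler sequence and the vanishing of $H^1(\cQ,\mathcal{O}_\cQ)$, this field is induced by a linear map $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:space}}

Suppose there is an admissible sequence $(X_j)$. By Proposition~\ref{prop:descent} and Lemma~\ref{lem:form}, we may assume that it is tiered or free.

\smallskip
\noindent\textit{The tiered case.} Fix $i$. Up to scalars we have $X_i = M_i Y^{(q_i)}$ and $X_j = M_i \Xi_j^{(pq_i)}$ for $j>i$, where $[Y] \notin \PP^{n+1}(K^p)$. Scale $Y$ so that one coordinate is $1$, and choose a derivation with $\partial Y \ne 0$. Then $Y$ and $\partial Y$ are linearly independent. Put $X_i^* = M_i (\partial Y)^{(q_i)}$ and
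\[ \Lambda_i = X_i^\perp \cap (X_i^*)^\perp. \]
The two hyperplanes are distinct, so $\Lambda_i$ meets $\cQ$ in codimension two.

Apply Lemma~\ref{lem:form} to $(X_j)_{j>i}$ with $q = pq_i$, and put $\langle\ ,\ \rangle_1 = \langle\ ,\ \rangle_0^{(p)}$. Given a place $v$, scale $\Xi_j$ so that $v(\Xi_j) = 0$, and set $f = \langle \Xi_j^{(p)}, Y \rangle_1$. The coefficients of $\langle\ ,\ \rangle_1$ are $p$-th powers, so $\partial f = \langle \Xi_j^{(p)}, \partial Y\rangle_1$. Therefore
\[ \mu_{i,v}(j) = q_i\, v(f) + O_v(1), \qquad v(\langle X_j,X_i^*\rangle) - v(X_j) = q_i\, v(\partial f) + O_v(1). \]
By \eqref{eq:even} and since $q_i$ is odd, $v(f)$ is even for $v \notin \Sigma$. So \eqref{eq:half} gives \eqref{eq:close} with $T_j = X_j$. This holds for every $i$, which contradicts Lemma~\ref{lem:codim} for $J = \cQ$.

\smallskip
\noindent\textit{The free case.} Let $\partial$ be as in Definition~\ref{def:types}, let $G$ be the Gram matrix, and put $\nabla = \partial + \frac12 G^{-1}(\partial G)$. Then
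\[ \partial \langle X,Y \rangle = \langle \nabla X,Y \rangle + \langle X,\nabla Y \rangle. \]
In particular $(X_j,\nabla X_j) \in T\cQ$. The map $(X,X') \mapsto [X \otimes X : X \wedge X']$ embeds $T\cQ$ as a locally closed subvariety of a projective space. Put
\[ T_j = (X_j \otimes X_j,\ X_j \wedge \nabla X_j). \]
Rescaling $X_j$ by $\lambda \in K^\times$ rescales $T_j$ by $\lambda^2$. So \eqref{eq:der} gives $v(T_j) = 2v(X_j) + O_v(1)$, and hence $h(T_j) = 2h(X_j) + O(1)$.

Choose a minimal closed set $J$ over $\Kb$ containing infinitely many $[T_j]$, and keep only those terms. Then $J$ is irreducible and $(T_j)$ is generic in it. It is the closure of a set of $K$-points, so it is defined over $K$. Choose a dense open $J^\circ \subset J$ that is contained in $T\cQ$ and flat over $\cQ$, with projection $\pi$.

The two vectors
\[ \langle X,X_i\rangle\, X, \qquad \big( \langle X',X_i\rangle + \langle X,\nabla X_i\rangle \big) X - \langle X,X_i\rangle\, X' \]
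are linear functions of $(X \otimes X, X \wedge X')$, given by contraction with $X_i$ and $\nabla X_i$. Let $\Lambda_i$ be the linear subspace where these functions vanish. No point lies on $n+2$ of the $\Lambda_i$. Indeed the corresponding $X_i$ form a basis, so the first equations force the first tensor to vanish, and then the second equations force the second to vanish.

To estimate $\lambda_{\Lambda_i,v}(T_j)$, scale $X_j$ so that $v(X_j) = 0$ and put $f = \langle X_j,X_i\rangle$. The two vectors become $fX_j$ and $(\partial f)X_j - f\,\nabla X_j$. So \eqref{eq:even} and \eqref{eq:half} give \eqref{eq:close}.

By Lemma~\ref{lem:codim}, for almost all $i$ the set $J \cap \Lambda_i$ contains a subvariety of codimension one in $J$. Each component of $J \smallsetminus J^\circ$ lies in only finitely many $\Lambda_i$, so for almost all $i$ this subvariety meets $J^\circ$. Its intersection with $J^\circ$ lies in $\pi^{-1}(X_i^\perp)$, which is irreducible for almost all $i$ by Lemma~\ref{lem:bertini} and genericity. Hence
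\[ \pi^{-1}(X_i^\perp) \subset \Lambda_i \quad \text{for almost all } i. \]

This says that \eqref{eq:conf} holds whenever $(Y,Y') = (X_i,\nabla X_i)$ and $\langle X,Y \rangle = 0$. These points $(Y,Y')$ are dense in $J^\circ$. Every component of the divisor $\langle X,Y\rangle = 0$ in $J^\circ \times J^\circ$ dominates the second factor, since the divisor contains no whole fiber. So \eqref{eq:conf} holds on the entire divisor. By Lemma~\ref{lem:liouville}, almost all $X_j$ satisfy $\nabla X_j - AX_j \in \Kb X_j$. This is a Riccati equation for $\partial$, contrary to freeness. \qed

\section{Curves carrying an infinite rational distance set} \label{sec:curves}

We deduce Theorem~\ref{B} from Theorem~\ref{thm:plane}. As in \cite{SdZ10}, the tool is the Mordell conjecture for double covers of the curve. In characteristic $p$ it has exceptions, which we handle by taking a second double cover.

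\subsection{Square values on curves}

\begin{theorem}[Samuel \cite{Sam66}] \label{thm:samuel}
Let $L$ be the function field of a curve over an algebraically closed field $k_0$, and let $C/L$ be a smooth projective geometrically connected curve of genus at least $2$. If $C(L)$ is infinite, then $C_{\overline L}$ is the base change of a curve over $k_0$.
\end{theorem}

It follows that such a curve over $K$ with infinitely many $K$-points comes from $\Fb$ after base change to $\Kb$. Otherwise its moduli point has a transcendental coordinate $t_1$, which lies in $K$ after a finite extension. Complete $t_1$ to a transcendence basis $t_1,\dots,t_r$. Theorem~\ref{thm:samuel} with $k_0 = \overline{\FF_p(t_2,\dots,t_r)}$ and $L = Kk_0$ then gives a contradiction.

By an \textit{odd point} of a nonzero function on a curve we mean a zero or pole of odd order on the smooth projective model over $\Kb$.

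\begin{lemma} \label{lem:odd}
Let $\Gamma$ be a geometrically integral curve over $K$ and let $T \subset \Gamma(K)$ be infinite. Let $\cF \subset K(\Gamma)^\times$ be a set of functions of bounded degree, each taking square values at all but finitely many points of $T$. Then the members of $\cF$ have only finitely many odd points in total.
\end{lemma}

\begin{proof}
Suppose not. Then the divisors of the members of $\cF$, reduced modulo $2$, span an infinite-dimensional $\FF_2$-vector space. A six-dimensional subspace projects isomorphically onto some six coordinates. So some product $f$ of members of $\cF$ has at least six odd points.

The smooth projective model $C_1$ of the cover $y^2 = f$ has genus at least $2$. It is defined over a finite extension $K_1$ of $K$, and almost all points of $T$ lift to $C_1(K_1)$. By Theorem~\ref{thm:samuel}, after enlarging $K_1$ we have $C_1 = C_0 \times_{k_1} K_1$, where $k_1$ is the finite constant field of $K_1$.

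Let $x$ be an odd point of some $g \in \cF$ that is not an odd point of $f$, and let $\tilde x \in C_1(\Kb)$ lie over it. The double cover $C_2 \to C_1$ obtained by adjoining $\sqrt g$ is branched at $\tilde x$, so it is connected. It has infinitely many points over a finite extension of $K_1$, so it too comes from $\Fb$. Separable maps between curves of genus at least $2$ are rigid. Hence $C_2 \to C_1$ is defined over $\Fb$, and $\tilde x \in C_0(\Fb)$.

On the other hand, $\tilde x$ is a zero or pole of $g$, so it has bounded degree over $K_1$, and therefore over $k_1$. There are only finitely many such points of $C_0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

By Theorem~\ref{thm:plane}, some irreducible curve $\Gamma \subset \A^2_{\Kb}$ contains infinitely many points of $S$. It is the closure of these points, so it is defined over $K$.

First suppose that $Q = zw$. For $P \in S$, let $f_P$ be the restriction of $(z - z_P)(w - w_P)$ to $\Gamma$. By Lemma~\ref{lem:odd}, the nonzero $f_P$ have only finitely many odd points in total.

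If $\Gamma$ is a line $z = a$, it follows that the points of $S \smallsetminus \Gamma$ have only finitely many $w$-coordinates. If there are infinitely many such points, then some line $w=b$ contains infinitely many of them. By symmetry, the points of $S$ off that line have finitely many $z$-coordinates. So all but finitely many points of $S$ lie on $\Gamma$, or on the circle $(z-a)(w-b) = 0$. The case of a line $w = b$ is the same.

Now assume that $z$ and $w$ are both nonconstant on $\Gamma$. On the smooth projective model over $\Kb$, write $z = z_0^{r'}$ and $w = w_0^{r}$, where $z_0,w_0$ are separable and $r,r'$ are powers of $p$. For almost all $P \in S \cap \Gamma$, the fiber of $z_0$ through $P$ is reduced, avoids the poles of $w$, and contains no other point with $w = w_P$. At every point of this fiber other than $P$, the function $f_P$ vanishes to the odd order $r'$. Infinitely many different fibers occur, so $z_0$ has degree one. Likewise $w_0$ has degree one.

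Since $z$ and $w$ generate the function field, one of $r$ and $r'$ equals $1$, say $r' = 1$. Then $w$ is a fractional linear function of $z^r$, so $\Gamma$ is a Frobenius circle.

For $P \in S \smallsetminus \Gamma$, let $\alpha_P$ and $\beta_P$ be the unique points of the smooth model where $z = z_P$ and $w = w_P$ respectively. They are distinct, and together they determine $P$. Each is either an odd point of $f_P$ or a pole of $z$ or $w$. So they range over a finite set, and $S \smallsetminus \Gamma$ is finite.

Finally, suppose that $Q$ is anisotropic. Apply the above over the quadratic extension that splits $Q$. An isotropic line contains at most one point of $K^2$, so $\Gamma$ is not such a line. Galois conjugation preserves $\Gamma$ and exchanges the two isotropic directions. Hence $z$ and $w$ have the same degree on $\Gamma$, which forces $r=1$. \qed

\section{Constructions and examples} \label{sec:examples}

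We end by proving Theorem~\ref{C} and recording two further examples. Throughout, $Q = zw$ and $t \in K$ is transcendental over $\FF_p$.

\subsection{Frobenius circles}

Let $r>1$ be a power of $p$. The identity
\[ (z - z')(z^r - z'^r) = \big( (z-z')^{(r+1)/2} \big)^2 \]
shows that $\{(z,z^r) : z \in K\}$ is a rational distance set. The same identity underlies \cite{Pas17} and the exceptional solutions of B\"uchi's problem in \cite{PV10}.

A circle $\alpha zw + \beta z + \gamma w + \delta = 0$ meets this set in at most $r+1$ points. Any two points of the set lie on a unique line, and any three lie on a unique circle. So we can choose points one at a time, each time avoiding the finitely many lines and circles determined by the earlier ones. This proves Theorem~\ref{C}(1).

\subsection{Reversing the Frobenius orbit}

For $N \ge 0$ and $j \ge 0$, consider the point
\[ P_j = \big( t^{p^j},\ -t^{p^{N-j}} \big). \]
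It is defined over the perfect closure of $K$, and over $K$ itself when $j \le N$. For $i<j$, put $u = t^{p^{j-i}} - t$. Then $P_j - P_i = (u^{p^i}, u^{p^{N-j}})$, and so
\[ Q(P_j - P_i) = u^{p^i + p^{N-j}}. \]
As $p$ is odd, the exponent is twice an element of $\mathbb{Z}[1/p]$, and twice an integer when $j \le N$. Thus $\{P_0,\dots,P_N\}$ is a rational distance set over $K$, and $\{P_j : j \ge 0\}$ is one over the perfect closure.

\begin{lemma}
A nonzero polynomial $F \in \Kb[z,w]$ with $m$ monomials vanishes at no more than $m(m-1)$ of the points $P_j$.
\end{lemma}

\begin{proof}
Choose a valuation of $\Kb$ that is positive on $t$. If $F(P_j) = 0$, then two different terms $c\,z^aw^b$ and $c'z^{a'}w^{b'}$ of $F$ have equal valuation at $P_j$. For a given pair of terms, this prescribes the value of
\[ (a-a')\,p^j + (b-b')\,p^{N-j}. \]
That is a nontrivial equation of degree at most two in $p^j$. So each of the $\binom m2$ pairs accounts for at most two values of $j$.
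\end{proof}

The equation of a Frobenius circle has at most $4$ monomials, and that of a curve of degree $d$ has at most $\binom{d+2}{2}$. This proves parts (2) and (3) of Theorem~\ref{C}. For a related failure of uniformity, concerning rational points on curves, see \cite{CUV12}.

\subsection{Further examples}

\begin{example} \label{ex:dense}
Let $K = \FF_q(t)$, and in \eqref{eq:surface} take $z_i = w_i$ to be distinct elements of $\FF_q$. For every $z \in K$ and $e \ge 0$, the point $(z,z^{q^e})$ lifts to a $K$-point of the surface. So the surface has Zariski dense rational points, however large $N \le q$ is.
\end{example}

\begin{example}
Theorem~\ref{A} fails in characteristic $2$. For $K = \FF_2(t)$ and $Q = zw$, the points $(a^2,b^2)$ with $a,b \in K$ form a Zariski dense set on which every value $Q(x-y)$ is a square.
\end{example}

\end{document}
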